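\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}

\title{Regular Ultrametric Skeletons with Bounded Dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendel proved that every compact metric probability space has a subset of
ultrametric distortion $O(1/\eps)$ carrying a measure that is bounded above
and below by the $(1-\eps)$-power of the original measure, on balls dilated
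and contracted by factors $O(1/\eps)$. We replace both factors by universal
constants. For the upper estimate alone we obtain the dilation $1+O(\eps)$,
which is optimal. We also settle Mendel's question on concentric balls in the
lower estimate. The answer is negative as the question is posed. It becomes
positive, with a contraction polylogarithmic in $1/\eps$, once the upper
estimate is multiplied by any constant larger than one.
\end{abstract}

\maketitle

\section{Introduction}

In a metric space $(X,d)$, let $B(x,r)$ and $B^\circ(x,r)$ be the closed and
open balls, and let $A^s=\{x\in X:d(x,A)\le s\}$. A set $S\subseteq X$ has
\emph{ultrametric distortion} at most $D$ if some ultrametric $\rho$ on $S$
satisfies $d\le\rho\le Dd$. Equivalently, every finite chain
$x_0,\dots,x_n$ in $S$ satisfies
\begin{equation}\label{eq:chain}
 d(x_0,x_n)\le D\max_i d(x_{i-1},x_i).
\end{equation}
(Given \eqref{eq:chain}, let $\rho(x,y)$ be the infimum of its right-hand side
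over chains from $x$ to $y$.)

Let $\mu$ be a Borel probability measure on a compact space $X$. Mendel and
Naor \cite{MN-hausdorff,MN-skeleton} found, for each $\eps\in(0,1)$, a
probability measure $\nu$ on a compact set of ultrametric distortion
$O(1/\eps)$ such that
\[
 \nu(B(x,r))\le\mu(B(x,C_\eps r))^{1-\eps}\qquad(x\in X,\ r\ge0).
\]
The order of the distortion is optimal \cite{BLMN,MN-skeleton}. Their
\emph{dilation} was $C_\eps=\exp(O(\eps^{-2}))$. For doubling spaces, and up
to a factor depending on the doubling constant, Mendel reduced the dilation
to $O(1/\eps)$ in \cite{M-simple} and added a lower estimate in
\cite{M-ahlfors}.

The strongest previous result is \cite[Theorem~1.1]{M-regular}, which needs no
doubling hypothesis. For $\eps=1/t$, $t\in\{2,3,\dots\}$, it gives distortion
$32t$, dilation $129t$, and the lower estimate
$\nu(B(y,r))\ge\frac12\mu(B(z,r/(5120t)))^{1-\eps}$ for some ball
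$B(z,r/(5120t))\subseteq B(y,r)$. It is left open there whether one can take
$z=y$, and whether the lower estimate holds at radius zero
\cite[Remarks~4.5 and~4.6]{M-regular}; see also \cite[Section~6]{M-ahlfors}.

We prove three results.
\begin{enumerate}[label=(\Alph*),leftmargin=2.2em]
\item In the two-sided theorem, neither change of radius needs to depend on
$\eps$, and the lower estimate extends to atoms.
\item In the one-sided theorem, the optimal dilation is $1+\Theta(\eps)$.
\item Concentric lower estimates are incompatible with the exact upper
estimate, and compatible with every fixed relaxation of it.
\end{enumerate}

\begin{theorem}[Regular skeleton with bounded dilation]\label{thm:main}
Let $(X,d,\mu)$ be a compact metric probability space and let $\eps\in(0,1)$.
There are a compact set $S\subseteq X$ and a Borel probability measure $\nu$
on $S$ such that
\begin{enumerate}[label=(\roman*)]
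\item $S$ has ultrametric distortion at most $21\lceil1/\eps\rceil$;
\item $\nu(B(x,r))\le\mu(B(x,256r))^{1-\eps}$ for all $x\in X$ and $r\ge0$;
\item for all $y\in S$ and $r>0$, some $z\in X$ satisfies
\[
 B(z,r/10^4)\subseteq B(y,r),\qquad
 \nu(B(y,r))\ge\tfrac12\mu(B(z,r/10^4))^{1-\eps};
\]
\item $\nu(\{y\})\ge\frac12\mu(\{y\})^{1-\eps}$ for all $y\in S$.
\end{enumerate}
\end{theorem}

For instance, if $\mu$ is Ahlfors $Q$-regular, then $\nu$ is Ahlfors
$(1-\eps)Q$-regular, with regularity constants that stay bounded as
$\eps\to0$. The constant $256$ cannot be replaced by any number below $3$
(Remark~\ref{rem:three}). Without the lower estimates one can do better.

\begin{theorem}[Skeleton with optimal dilation]\label{thm:upper}
Let $(X,d,\mu)$ be a compact metric probability space and let
$t\in\{2,3,\dots\}$. There is a Borel probability measure $\nu$ on a compact
set of ultrametric distortion at most $16t$ such that
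\begin{equation}\label{eq:sets}
 \nu(A)\le\mu\bigl(A^{\diam(A)/(t-1)}\bigr)^{1-1/t}
\end{equation}
for every nonempty closed $A\subseteq X$. In particular,
$\nu(B(x,r))\le\mu\bigl(B(x,\frac{t+1}{t-1}r)\bigr)^{1-1/t}$.
\end{theorem}

Distortion $D$ forces dilation at least $1+1/(2D)$, already on the circle
(Remark~\ref{rem:circle}). We have not optimized the constant $16$; the
smaller constant $9$ is known with a much larger dilation
\cite[Theorem~8.1]{Naor}.

\begin{theorem}[Concentric balls]\label{thm:concentric}
Let $\eps\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item For all $c>0$ and $C,D,K\ge1$ there is a probability measure $\mu$ on a
finite set $X\subseteq\mathbb R$ such that no probability measure $\nu$ on a set
$S\subseteq X$ of ultrametric distortion at most $D$ satisfies
\[
 c\,\mu(B(y,r/K))^{1-\eps}\le\nu(B(y,r))\le\mu(B(y,Cr))^{1-\eps}
 \qquad(y\in S,\ r\ge0).
\]
\item Let $\delta,\lambda\in(0,1]$ and put
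\[
 \ell=\left\lceil\frac{\log(100/(\eps\delta))}{\log(1+1/\lambda)}\right\rceil,
 \qquad K=\frac{c_0\ell^2}{\delta},
\]
where $c_0$ is a universal constant. Every compact metric probability space
$(X,d,\mu)$ has a compact subset $S$ of ultrametric distortion at most
$21\lceil2/\eps\rceil$, and a Borel probability measure $\nu$ on $S$, such that
for all $r\ge0$,
\begin{align*}
 \nu(B(x,r))&\le(1+\delta)\,\mu(B(x,765r))^{1-\eps}&&(x\in X),\\
 \nu(B(y,r))&\ge\tfrac\lambda2\,\mu(B(y,r/K))^{1-\eps}&&(y\in S).
\end{align*}
\end{enumerate}
\end{theorem}

Fix $\delta$. Taking $\lambda=1$ gives the constant $\frac12$ requested in
\cite{M-regular}, with $K=O(\log^2(2/\eps))$ in place of $O(1/\eps)$. Taking
$\lambda=\eps$ gives $K=O(1)$. We do not know whether $K$ and $\lambda$ can
both be independent of $\eps$.

In \cite{M-simple,M-ahlfors,M-regular}, the mass of a ball is compared with
that of a cluster containing it, in a hierarchy of Bartal decompositions
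\cite{Bartal}. This comparison costs a factor equal to the distortion. We
instead build $\nu$ by transporting $\mu$, and control how far the mass
travels at each scale.

Section~\ref{sec:decomp} reduces the theorems to finite spaces and proves a
decomposition lemma with short transport. Section~\ref{sec:upper} deduces
Theorem~\ref{thm:upper}. Section~\ref{sec:regular} gives a general procedure
for adding lower estimates and proves Theorem~\ref{thm:main}.
Section~\ref{sec:concentric} proves Theorem~\ref{thm:concentric}.

\section{Decompositions}\label{sec:decomp}

We first pass to finite spaces. Spaces with one point are trivial and will be
ignored. Fix a dense sequence $x_1,x_2,\dots$ in $X$ that contains all atoms of
$\mu$, and put $X_n=\{x_1,\dots,x_n\}$. Push $\mu$ to $X_n$ by a Borel
nearest-point map, and mix the result with the uniform measure on $X_n$, giving
the latter weight $1/n$. The resulting measures $\mu_n$ have support $X_n$ and
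converge weakly to $\mu$.

Let $\nu_n$ be probability measures whose supports $S_n\subseteq X_n$ have
ultrametric distortion at most $D$. Along a subsequence, $\nu_n\to\nu$ weakly
and $S_n\to S$ in the Hausdorff metric. Then $\nu(S)=1$, and $S$ satisfies
\eqref{eq:chain}. If $z_n\to z$, the portmanteau theorem gives
\begin{equation}\label{eq:port}
 \mu(B^\circ(z,r))\le\liminf_n\mu_n(B(z_n,r))
 \le\limsup_n\mu_n(B(z_n,r))\le\mu(B(z,r)),
\end{equation}
and likewise for $\nu$. Hence upper estimates on balls pass to the limit
unchanged: use them at radius $r'>r$ and let $r'\downarrow r$. So does
\eqref{eq:sets}: use it for $X_n\cap A^h$ and let $h\downarrow0$. Lower
estimates at positive radii pass to the limit after an arbitrarily small
decrease in the radius of the $\mu$-ball.

Except when taking this limit and in the examples, we assume from now on that
\emph{$X$ is finite and $\mu$ has full support}. We identify measures with
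nonnegative functions on $X$.

Fix $a>0$ and $t\in\{2,3,\dots\}$, and put
\[
 \gamma=\frac a{2t},\qquad
 \alpha(x)=\frac{\mu(x)}{\mu(B(x,2a))^{1/t}},\qquad
 \beta(x)=\frac{\mu(x)}{\mu(B(x,a))^{1/t}}.
\]
The next lemma uses the random partition of Calinescu, Karloff and Rabani
\cite{CKR}, analyzed as in \cite{MN07,NT}.

\begin{lemma}[One core]\label{lem:core}
Every nonempty $Z\subseteq X$ has a nonempty subset $P$ with
\begin{equation}\label{eq:core}
 \diam(P)\le4a-4\gamma,\qquad\alpha(P^\gamma\cap Z)\le\beta(P).
\end{equation}
\end{lemma}

\begin{proof}
Choose $s$ uniformly from the $t$ numbers
$a+\gamma,a+3\gamma,\dots,2a-\gamma$, and independently choose i.i.d.\ points
$z_1,z_2,\dots$ with law $\mu$. Let
\[
 P_j=\{x\in Z:d(x,z_j)\le s-\gamma,\text{ and }d(x,z_i)>s+\gamma
 \text{ for all }i<j\}.
\]
These sets have diameter at most $4a-4\gamma$. If $x\in P_j^\gamma$, then $j$ is
the first index with $d(x,z_j)\le s$. Thus the sets $P_j^\gamma$ are disjoint.

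Given $s$, a point $x\in Z$ belongs to $\bigcup_jP_j$ with probability
$\mu(B(x,s-\gamma))/\mu(B(x,s+\gamma))$. The product of these $t$ ratios is
$\mu(B(x,a))/\mu(B(x,2a))$, so their average is at least $\alpha(x)/\beta(x)$ by
the AM--GM inequality. Hence $\E\sum_j\beta(P_j)\ge\alpha(Z)>0$. For some
outcome,
\[
 \sum_j\beta(P_j)\ge\alpha(Z)\ge\sum_j\alpha(P_j^\gamma\cap Z),
\]
and one of the nonempty sets $P_j$ satisfies \eqref{eq:core}.
\end{proof}

A minimal core satisfies Hall's condition. A similar use of minimality appears
in Petridis's proof of Pl\"unnecke's inequality \cite{Petridis}.

\begin{lemma}[Decomposition with short transport]\label{lem:transport}
Every measure $\sigma\le\alpha$ can be transported, moving no mass farther than
$\gamma$, to a measure $\sigma'\le\beta$ with
$\supp\sigma'\subseteq\supp\sigma$. Moreover, $\supp\sigma'$ can be partitioned
into sets of diameter at most $4a-4\gamma$ whose mutual distances exceed
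$\gamma$.
\end{lemma}

\begin{proof}
Let $Z=\supp\sigma$. Take an inclusion-minimal nonempty $P\subseteq Z$
satisfying \eqref{eq:core}, and put $E=P^\gamma\cap Z$. For nonempty
$A\subseteq E$, the set $P'=P\setminus A^\gamma$ is a proper subset of $P$.
Therefore $\alpha((P')^\gamma\cap Z)\ge\beta(P')$, trivially so if $P'$ is
empty. Since $(P')^\gamma\cap Z\subseteq E\setminus A$,
\[
 \sigma(A)\le\alpha(E)-\alpha((P')^\gamma\cap Z)
 \le\beta(P)-\beta(P')=\beta(P\cap A^\gamma).
\]
By the weighted Hall theorem (max-flow min-cut), these inequalities allow us to
transport $\sigma|_E$ to a measure bounded by $\beta|_P$, with moves of length
at most $\gamma$. Now repeat with $Z\setminus E$ in place of $Z$ until nothing
remains. All later cores avoid $P^\gamma$.
\end{proof}

\section{The one-sided skeleton theorem}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $a_k=2^{-k}\diam(X)$, $\gamma_k=a_k/(2t)$ and $\nu_0=\mu$. For $k\ge1$,
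obtain $\nu_k$ from $\nu_{k-1}$ by Lemma~\ref{lem:transport} with $a=a_k$. This
is possible because, by induction,
\begin{equation}\label{eq:density}
 \nu_k(x)\le\mu(x)\,\mu(B(x,a_k))^{-1/t}.
\end{equation}
For large $k$ no mass moves. Let $\nu$ be the eventual value of $\nu_k$. Its
support lies in that of every $\nu_k$.

Consider a chain in $\supp\nu$ whose endpoints are at distance $\Delta>0$. Let
$k\ge1$ be the first index with $4a_k-4\gamma_k<\Delta$. The endpoints lie in
different parts of the $k$th partition, so some step is longer than $\gamma_k$.
As $\Delta\le4a_{k-1}-4\gamma_{k-1}\le16t\gamma_k$, we obtain \eqref{eq:chain}
with $D=16t$.

Now let $A$ be a nonempty set of diameter $\Delta$. After stage $k$, mass moves
at most $\sum_{j>k}\gamma_j=\gamma_k$ in total. Suppose that $k=0$ or
$\Delta\le(1-1/t)a_k$. Then $A^{\gamma_k}\subseteq B(x,a_k)$ for all
$x\in A^{\gamma_k}$, and \eqref{eq:density} gives
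\[
 \nu(A)\le\nu_k(A^{\gamma_k})\le\mu(A^{\gamma_k})^{1-1/t}.
\]
If $\Delta=0$, let $k\to\infty$. Otherwise take the largest such $k$. Then
$\Delta>(1-1/t)a_k/2$, that is, $\gamma_k<\Delta/(t-1)$. This proves
\eqref{eq:sets}.
\end{proof}

\begin{remark}\label{rem:circle}
Let $\mu$ be arc length on the circle of length $1$. Suppose that a probability
measure $\nu$ on a compact set $S$ of ultrametric distortion at most $D$
satisfies $\nu(B(x,r))\le\mu(B(x,Cr))^p$ for all $x,r$ and some $p>0$. Let $g>0$
be the length of the longest arc in the complement of $S$. Since $S$ lies in a
ball of radius $(1-g)/2$, we have $C(1-g)\ge1$. Also, $S$ has two points at
distance at least $(1-g)/2$, and they are joined by a chain in $S$ with steps
at most $g$. Thus $D\ge(1-g)/(2g)$, and $C\ge1+g/(1-g)\ge1+1/(2D)$.
\end{remark}

\section{The regular skeleton theorem}\label{sec:regular}

Write $p=1-\eps$, and fix $C,D\ge1$ and $\kappa\in[1,2]$.

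\begin{definition}[Capacity]
A measure $\sigma$ on $X$ is \emph{admissible} if its support has ultrametric
distortion at most $D$ and $\sigma(B(x,r))\le\kappa\mu(B(x,Cr))^p$ for all
$x\in X$ and $r\ge0$. The \emph{capacity} $w(Q)$ of $Q\subseteq X$ is the
largest total mass of an admissible measure on $Q$.
\end{definition}

A measure bounded by an admissible one is admissible. In particular
$\sigma(Q)\le w(Q)$ for admissible $\sigma$. The function $w$ is monotone and at
most $\kappa$.

\begin{definition}[Cell system]
A \emph{cell system} with scales $r_k=4^{-k}r_0$ is a sequence
$\cQ_0,\cQ_1,\dots$ of families of nonempty subsets of $X$ such that each
$Q\in\cQ_k$ has diameter at most $r_k$ and is a union of members of
$\cQ_{k+1}$. Cells may overlap.
\end{definition}

The following lemma takes the place of the balanced-subtree lemma of
\cite{M-ahlfors,M-regular}, from which we borrow the idea of keeping each mass
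between half of its bound and all of it. Here the cells need not be separated.

\begin{lemma}[Regularization]\label{lem:reg}
Given a cell system, $Q\in\cQ_k$ and $m\in[w(Q)/2,w(Q)]$, there is a measure
$\nu$ on $Q$ of total mass $m$ such that
\begin{enumerate}[label=(\alph*)]
\item $\supp\nu$ has ultrametric distortion at most $17D/13$;
\item $\nu(B(x,s))\le\kappa\mu(B(x,85Cs))^p$ for all $x\in X$ and $s\ge0$;
\item for all $y\in\supp\nu$ and $j\ge k$, some $P\in\cQ_j$ containing $y$
satisfies $\nu(B(y,151r_j))\ge w(P)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $k$. For large $k$ the cell $Q$ is a singleton, and
a point mass works. In general, take an admissible measure $\sigma$ on $Q$ of
mass $m$. For each $y\in Q$ fix cells
$Q=Q_k(y)\supseteq Q_{k+1}(y)\supseteq\cdots$ containing $y$, with
$Q_j(y)\in\cQ_j$. Write $w_j(y)=w(Q_j(y))$.

Initially all the mass of $\sigma$ is \emph{free}. In rounds $j=k+1,k+2,\dots$
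we move free mass into \emph{depots}. Each depot has a location and a capacity,
and is \emph{half full} if it holds at least half its capacity. Free mass stays
where it is. At the end of round $j$ we shall have:
\begin{equation}\label{eq:free}
 \text{if $y$ carries free mass, then $B(y,15r_j)$ contains free mass at least
 $w_j(y)/2$.}
\end{equation}
This holds for $j=k$. Round $j$ has two phases; write $r=r_j$.

\emph{Opening.} Suppose that $y$ carries free mass and that the free mass in
$B(y,15r)$ is at most $w_j(y)$. Open a depot at $y$ with capacity $w_j(y)$, and
move all that mass into it. If the depot is not half full, add free mass from
$B(y,60r)$ until it is half full or no such mass is left. Repeat while there is
such a point $y$. At the end, \eqref{eq:free} holds.

For every depot $y$ of this round, the depots of this round within distance
$120r$ of $y$ hold at least $w_j(y)/2$ in total. This is clear if $y$ is half
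full. Otherwise no free mass is left in $B(y,60r)=B(y,15r_{j-1})$. At the start
of the round this ball contained free mass at least
$w_{j-1}(y)/2\ge w_j(y)/2$, and none of it has moved farther than $60r$.

\emph{Balancing.} Scan the depots of this round in order of decreasing capacity.
Call a depot a \emph{hub} if no earlier hub is within distance $240r$, and
assign every other depot to an earlier hub within that distance. The balls of
radius $120r$ around the hubs are disjoint. By the previous paragraph, each hub
can therefore draw from the depots in its ball until it is half full.

Next consider in turn each depot that is neither empty nor half full. If its hub
has room for all its contents, empty it into the hub. If not, the two together
hold more than the capacity of the hub, hence more than half the sum of their
capacities. We then fill the depot to half its capacity from the hub, which
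remains half full. Finally, discard the empty depots.

All remaining depots are half full, and none exceeds its capacity. Their contents
come from within distance $540r$. Indeed, the longest possible route enters a
depot, passes to its hub, and continues to another depot, and has length at most
$(60+240+240)r$.

Once $15r_j$ is below the minimum distance in $X$, round $j$ removes all free
mass, because $\sigma(y)\le w(\{y\})$. Let $y_i$, $j_i$ and $m_i$ be the
locations, rounds and contents of the final depots. Put $s_i=r_{j_i}$ and
$P_i=Q_{j_i}(y_i)$. A depot clears its surroundings before any later depot is
opened, so
\begin{equation}\label{eq:sep}
 d(y_i,y_{i'})>15\max\{s_i,s_{i'}\}\qquad(i\ne i').
\end{equation}
The inductive hypothesis for $P_i$ and $m_i$ gives a measure $\nu_i$. Set
$\nu=\sum_i\nu_i$.

To prove (a), note that for $x\in P_i$ and $x'\in P_{i'}$ with $i\ne i'$,
\[
 \tfrac{13}{15}d(y_i,y_{i'})\le d(x,x')\le\tfrac{17}{15}d(y_i,y_{i'}).
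\]
Consider a chain in $\supp\nu$. If its endpoints lie in different sets $P_i$,
replace each point by the corresponding $y_i\in\supp\sigma$ and apply
\eqref{eq:chain} there. If the chain stays in one $P_i$, use induction. If it
leaves $P_i$ and ends in it again, it has a step longer than
$13s_i\ge\diam(P_i)$.

For (b), use induction if $B(x,s)$ meets at most one $P_i$. Otherwise
\eqref{eq:sep} gives $s_i<2s/13$ for every $P_i$ that meets the ball. The mass
$m_i$ then comes from within distance $s+541s_i\le85s$ of $x$. Hence
$\nu(B(x,s))\le\sigma(B(x,85s))$, and $\sigma$ is admissible.

For (c), let $y\in\supp\nu_i$. If $j\ge j_i$, use induction. If $k\le j<j_i$,
take $P=Q_j(y_i)\supseteq P_i$. The point $y_i$ carried free mass at the end of
round $j$, so \eqref{eq:free} provides free mass $w(P)/2$ in $B(y_i,15r_j)$. This
mass subsequently moves at most $541r_{j+1}$, including its placement in the
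cell of its depot. As $d(y,y_i)\le r_{j+1}$, it ends within
$15r_j+542r_{j+1}\le151r_j$ of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\lceil1/\eps\rceil$, $D=16t$, $C=3$ and $\kappa=1$. We work first in a
finite approximation $X_n$, omitting $n$ from the notation. For nonempty $Q$,
Theorem~\ref{thm:upper} applied to $(Q,\mu|_Q/\mu(Q))$ gives a probability
measure $\sigma$ on $Q$. Using \eqref{eq:sets} for $A=Q\cap B(x,r)$ and
$1-1/t\ge p$, we get $\sigma(B(x,r))\le(\mu(B(x,3r))/\mu(Q))^p$. Thus
$w(Q)\ge\mu(Q)^p$.

As cells we use the standard cubes of Christ \cite{Christ}, which also underlie
the net-trees of \cite{M-ahlfors}. Let $h_k=4^{-k}h_0$, where $h_0$ is the
diameter of the original compact space. Form $N_k$ by scanning $x_1,x_2,\dots$
and keeping each point whose distance from all previously kept points exceeds
$h_k$. For large $k$ let $\pi_k$ be the identity. Recursively, let $\pi_k(x)$ be
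the point of $N_k$ nearest to $\pi_{k+1}(x)$, breaking ties by the enumeration.
Then $d(x,\pi_k(x))\le4h_k/3$. So the fibers of the maps $\pi_k$ form a cell
system with $r_k=8h_k/3$, whose top cell is the whole space. If $z\in N_k$ and
$d(x,z)<h_k/6=r_k/16$, then $d(\pi_{k+1}(x),z)<h_k/2$, and hence $\pi_k(x)=z$.

Apply Lemma~\ref{lem:reg} to the top cell with $m=1$. This gives (i), (ii), and
\[
 \nu(B(y,151r_k))\ge\tfrac12\mu\bigl(B^\circ(\pi_k(y),r_k/16)\bigr)^p
 \qquad(y\in\supp\nu,\ k\ge0).
\]

Now pass to the limit as in Section~\ref{sec:decomp}. Fix $y\in S$ and $k$, and
take $y_n\in S_n$ converging to $y$. Let $z$ be a limit point of $\pi_k(y_n)$,
computed in $X_n$. Then $d(y,z)\le r_k/2$, and by \eqref{eq:port} and its
analogue for $\nu$,
\begin{equation}\label{eq:limit-lower}
 \nu(B(y,151r_k))\ge\tfrac12\mu(B^\circ(z,r_k/16))^p.
\end{equation}
If $151r_k\le r<604r_k$, then $r/10^4<r_k/16$, and (iii) follows. For
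$r\ge151r_0$ it is trivial.

For (iv) we may assume that $y$ is an atom of $\mu$, so that it occurs in the
sequence $(x_i)$. For all large $k$ the scan keeps $y$, in every $X_n$ containing
it. Then $\pi_k(y_n)=y$ for large $n$, and \eqref{eq:limit-lower} holds with
$z=y$. Let $k\to\infty$.
\end{proof}

\begin{remark}\label{rem:three}
The dilation in (ii) must be at least $3$. Let $\mu$ be uniform on a set $V$ of
$N$ points at mutual distance $2$, where $2N^p<N$. For each nonempty
$A\subseteq V$, add a point $x_A$ at distance $1$ from $A$, $3$ from
$V\setminus A$, and $2$ from the other added points. By (ii) and (iv), the set
$A=\supp\nu$ is a proper subset of $V$. Then $\nu(B(x_A,1))=1$, whereas
$\mu(B(x_A,C))<1$ for $C<3$.
\end{remark}

\section{Concentric balls}\label{sec:concentric}

The obstruction to concentric estimates is a long path along which the mass grows
geometrically.

\begin{proof}[Proof of Theorem~\ref{thm:concentric}(a)]
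Let $X=\{0,1,\dots,N\}$ with $N>CDK$. Let $\mu(j)$ be proportional to
$\Lambda^{-j}$, where $2\Lambda^{-p}<\min\{1,c\}$. Suppose that $S$ and $\nu$
exist. The upper estimate at radius zero gives $\nu(j)\le\mu(j)^p$ for all $j$.
If $y\in S$, $y\ge1$, and $S$ misses $[y-K,y)$, then
\[
 \nu(B(y,K))\le\sum_{j\ge y}\mu(j)^p\le2\Lambda^{-p}\mu(y-1)^p
 <c\,\mu(B(y,1))^p,
\]
contrary to the lower estimate. Hence $S$ contains a chain from $\max S$ to $0$
with steps at most $K$. By \eqref{eq:chain}, $\max S\le DK$. Therefore
$1=\nu(B(0,DK))\le\mu(B(0,CDK))^p<1$, a contradiction.
\end{proof}

For part (b) we construct cells that outweigh the small balls centered at any of
their points. Working from small scales to large ones, we delete the points that
belong to no such cell and move their mass elsewhere.

Fix $0<\theta\le1/100$, $0<\eta\le1/4$ and $0<\lambda\le1$. Put
\[
 \ell=\left\lceil\frac{\log(1/\theta)}{\log(1+1/\lambda)}\right\rceil,\qquad
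 L=160\ell,\qquad R_k=L\rho_k,\qquad\rho_{k+1}=\frac{10R_k}\eta,
\]
with $\rho_0>0$ chosen so that $R_0$ is below the minimum distance in $X$. For
nonempty $Q$, let $\tau_k(Q)=\max_{x\in Q}\mu(B(x,\rho_k))$.

\begin{lemma}[Blocks]\label{lem:blocks}
There are families of sets $\cB_k$ and probability measures $\omega_k$ with
support $Y_k=\bigcup\cB_k$, such that $\cB_0$ consists of all singletons,
$\omega_0=\mu$, and the following holds for $k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $\cB_k$ consists of all nonempty unions $Q$ of members of $\cB_{k-1}$
with $\diam(Q)\le R_k$ and $\omega_{k-1}(Q)\ge\lambda(1-\eta)\tau_k(Q)$.
\item If $\varnothing\ne A\subseteq Q\in\cB_k$ and
$M:=\mu(A^{\diam(A)})\le\tau:=\tau_k(Q)$, then
\[
 \omega_{k-1}(A)\le\frac{e^{6\theta}}{1-10\theta}\,\tau^{5\theta}M^{1-5\theta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We construct random points $Z_0,Z_1,\dots$ and let $\omega_k$ be the law of
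$Z_k$, starting with $Z_0\sim\mu$. Say that $x$ \emph{grows at level $k$} if
$\mu(B(x,R_k))\ge2\mu(B(x,\rho_k))$, and let $\chi_k(x)$ be the indicator of
this property. Define
\[
 m_k(x)=\E\bigl[d(Z_0,x)\mathbf 1_{\{Z_k=x\}}\bigr],\qquad
 u_k(x)=\theta\chi_k(x)+\frac{m_{k-1}(x)}{\eta\rho_k\omega_{k-1}(x)}
 \quad(k\ge1,\ x\in Y_{k-1}),
\]
and $u_0=0$. We shall maintain, on $Y_k$ for $k\ge1$,
\begin{equation}\label{eq:invariant}
 \omega_{k-1}\le\omega_k\le(1+\tfrac43u_k)\omega_{k-1},\qquad
 m_k\le5R_ku_k\omega_k.
\end{equation}
The last inequality is also true for $k=0$, and it implies
\begin{equation}\label{eq:u}
 u_{k+1}\le\theta\chi_{k+1}+\tfrac12u_k\le2\theta.
\end{equation}

Suppose that level $k-1$ has been constructed, and define $\cB_k$ by (a). We drop
the indices from $\omega=\omega_{k-1}$, $m=m_{k-1}$, $u=u_k$, $\rho=\rho_k$ and
$R=R_k$. The deleted set is $U=Y_{k-1}\setminus Y_k$. For $x\in Y_{k-1}$ fix a
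block $Q(x)\in\cB_{k-1}$ containing $x$, and put $G(x)=\tau_k(Q(x))$. These
blocks have diameter at most $R_{k-1}\le\rho$. If $A\subseteq Y_{k-1}$ meets $U$
and $\diam(A)\le R-2\rho$, then $\bigcup_{x\in A}Q(x)$ has diameter at most $R$
but is not in $\cB_k$. Consequently,
\begin{equation}\label{eq:light}
 \omega(A)<\lambda(1-\eta)\max_AG.
\end{equation}

Partition $U$ greedily: let $y_i$ maximize $G$ among the remaining points, and
let $U_i$ consist of the remaining points within distance $R/3$ of $y_i$. The
balls $B(y_i,R/6)$ are disjoint, and \eqref{eq:light} gives
$\omega(U_i)<(1-\eta)G(y_i)$.

\emph{Destinations for the deleted mass.} Put
$b_i(x)=\max\{R,R/3+d(y_i,x)\}$. We claim that there are probability measures
$c_i$ on $Y_{k-1}$ with
\begin{equation}\label{eq:destination}
 \sum_i\omega(U_i)c_i(x)b_i(x)\le Ru(x)\omega(x)\qquad(x\in Y_{k-1}).
\end{equation}
Fix $i$. For $0\le j\le J:=3\ell+5$, let $A_j=Y_{k-1}\cap B(y_i,3j\rho)$. Let
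$T_j$ be the maximum of $G$ on $A_j$, attained at $v_j$. There is a ball
$B_j\subseteq B(v_j,2\rho)$ of radius $\rho$ with $\mu(B_j)=T_j$. Since
$3J+2\le L/6$, all the sets $A_j$ and $B_j$ lie in $B(y_i,R/6)$.

\emph{Case 1: for some $j$, the event
$E_i=\{Z_0\in B_j,\ d(Z_0,Z_{k-1})>\rho\}$ has probability at least
$\eta T_j$.} Let $c_i$ be the law of $Z_{k-1}$ conditioned on $E_i$. We have
$\omega(U_i)\le T_j\le\Pr(E_i)/\eta$. On $E_i\cap\{Z_{k-1}=x\}$,
\[
 b_i(x)\le\max\{R,R/2+d(Z_0,x)\}\le(R/\rho)\,d(Z_0,x).
\]
The events $E_i$ are disjoint. So the indices in this case contribute at most
$Rm(x)/(\eta\rho)$ to \eqref{eq:destination}.

\emph{Case 2: there is no such $j$.} Then $\omega(B(v_j,3\rho))>(1-\eta)T_j$ for
every $j$. Together with \eqref{eq:light}, this gives
\[
 \omega(A_j)/\lambda<(1-\eta)T_j\quad(j\le J),\qquad
 (1-\eta)T_j<\omega(A_{j+1})\quad(j<J).
\]
Thus $T_j$ is strictly increasing, and $v_{j+2}\notin A_{j+1}$. For $j+3\le J$,
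it follows that $Y_{k-1}\cap B(v_{j+2},3\rho)\subseteq A_{j+3}\setminus A_j$.
Hence
\[
 \omega(A_{j+3})>\omega(A_j)+(1-\eta)T_{j+2}>(1+1/\lambda)\,\omega(A_j).
\]
Put $h=3\ell+1=J-4$. Then
$\omega(A_h)\ge\omega(A_1)/\theta\ge\omega(U_i)/\theta$. Moreover,
\[
 (1-\eta)T_J>\omega(A_J)>2\omega(A_{h+1})>2(1-\eta)T_h.
\]
Every $x\in A_h$ has $\mu(B(x,\rho))\le T_h$ and $B_J\subseteq B(x,R)$, so it
grows at level $k$. It also has $b_i(x)=R$. Let $c_i=\omega|_{A_h}/\omega(A_h)$.
The sets $A_h$ for different $i$ are disjoint, so the indices in this case
contribute at most $R\theta\chi_k(x)\omega(x)$. This proves
\eqref{eq:destination}.

\emph{Moving the mass.} Start a walk at $W_0=Z_{k-1}$. If $W_a\in U_i$, draw
$W_{a+1}$ independently from $c_i$; this step has length at most $b_i(W_{a+1})$.
Stop on reaching $Y_k$, and let $Z_k$ be the final position. Let
$\omega^{(a)}(x)$ be the probability that $W_a$ is defined and equals $x$, and
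let $m^{(a)}(x)$ be the integral of $d(Z_0,x)$ over this event. Then
\begin{align*}
 \omega^{(a+1)}(x)&=\sum_i\omega^{(a)}(U_i)c_i(x),\\
 m^{(a+1)}(x)&\le\sum_i\bigl(m^{(a)}(U_i)+\omega^{(a)}(U_i)b_i(x)\bigr)c_i(x).
\end{align*}
We have $\omega^{(0)}=\omega$, $m^{(0)}=m\le Ru\omega$, $u\le1/4$ and
$b_i\ge R$. Therefore \eqref{eq:destination} gives, by induction on $a\ge1$,
\[
 \omega^{(a)}\le4^{1-a}u\omega,\qquad m^{(a)}\le(a+1)4^{1-a}Ru\omega.
\]
In particular, the walk stops almost surely. On $Y_k$ we have
$\omega_k=\sum_{a\ge0}\omega^{(a)}$ and $m_k=\sum_{a\ge0}m^{(a)}$. Since
$\sum_{a\ge1}4^{1-a}=4/3$ and $1+\sum_{a\ge1}(a+1)4^{1-a}=37/9<5$, we obtain
\eqref{eq:invariant}. This completes the construction.

\emph{Proof of (b).} Let $\Delta=\diam(A)$. Let $j$ be the largest index in
$\{1,\dots,k-1\}$ with $R_j\le\Delta$, or $j=0$ if there is none. If $j\ge1$,
Markov's inequality, \eqref{eq:invariant} and \eqref{eq:u} give
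\[
 \omega_j(A)\le\Pr(Z_0\in A^\Delta)+m_j(A)/\Delta\le M+10\theta\,\omega_j(A).
\]
Thus $\omega_j(A)\le M/(1-10\theta)$, which also holds for $j=0$.

Fix $x\in A$, and let $N$ be the number of levels in $\{j+1,\dots,k-1\}$ at which
$x$ grows. Summing \eqref{eq:u} gives
$\sum_{i=j+1}^{k-1}u_i(x)\le2\theta(N+1)$. Hence, by \eqref{eq:invariant},
\[
 \omega_{k-1}(x)\le e^{3\theta(N+1)}\omega_j(x).
\]
If $j=k-1$, then $N=0$. Otherwise $\Delta<R_{j+1}$, so
$A^\Delta\subseteq B(x,\rho_{j+2})$. The intervals $[\rho_i,R_i]$ are disjoint,
and thus $2^{N-1}M\le\mu(B(x,\rho_k))\le\tau$. In both cases
$N\le1+\log_2(\tau/M)$. Summing over $x\in A$ and using $3/\ln2<5$ proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concentric}(b)]
Use Lemma~\ref{lem:blocks} with $\theta=\eps\delta/100$ and $\eta=\delta/4$. Put
$t=\lceil2/\eps\rceil$, and define capacity with $D=16t$, $C=9$ and
$\kappa=1+\delta$. These choices ensure that
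\[
 \frac{e^{6\theta}}{(1-10\theta)(1-\eta)}\le\kappa,\qquad
 (1-5\theta)(1-1/t)\ge p.
\]

Let $Q\in\cB_k$ with $k\ge1$, and put $\tau=\tau_k(Q)$. Suppose that
$\omega_{k-1}(Q)\ge\lambda'(1-\eta)\tau$ for some $\lambda'\in(0,1]$. Apply
Theorem~\ref{thm:upper} to $Q$ with the normalized restriction of $\omega_{k-1}$,
obtaining a probability measure $\sigma$. If $\mu(B(x,9r))\le\tau$, then
Lemma~\ref{lem:blocks}(b) for $A=Q\cap B(x,3r)$ gives
\[
 \sigma(B(x,r))\le
 \left(\frac{\omega_{k-1}(A)}{\omega_{k-1}(Q)}\right)^{1-1/t}
 \le\frac\kappa{\lambda'}\left(\frac{\mu(B(x,9r))}\tau\right)^p.
\]
If $\mu(B(x,9r))>\tau$, the last expression exceeds $1$ and the bound is trivial.
So $\lambda'\tau^p\sigma$ is admissible, and $w(Q)\ge\lambda'\tau^p$. In
particular,
\begin{equation}\label{eq:block-capacity}
 w(Q)\ge\lambda\,\tau_k(Q)^p\qquad(Q\in\cB_k),
\end{equation}
which is immediate also for $k=0$.

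Choose $n\ge1$ with $\rho_n\ge\diam(X)$. Then $Y_{n-1}\in\cB_n$, and for this
block we may take $\lambda'=\tau=1$. Hence $1\le w(Y_{n-1})\le2$. Put
$r_j=4^{-j}R_n$. Let $k(j)$ be the largest $k$ with $R_k\le r_j$, or $0$ if there
is none. The families $\cQ_j=\cB_{k(j)}$ form a cell system.

Apply Lemma~\ref{lem:reg} to $Y_{n-1}\in\cQ_0$ with $m=1$. This gives the stated
distortion and upper estimate. Let $y\in\supp\nu$ and $151r_j\le r<604r_j$, and
write $k=k(j)$. Since $r_j<R_{k+1}=10L^2\rho_k/\eta$, Lemma~\ref{lem:reg}(c) and
\eqref{eq:block-capacity} yield
\[
 \nu(B(y,r))\ge\frac\lambda2\,\mu(B(y,\rho_k))^p
 \ge\frac\lambda2\,\mu\Bigl(B\Bigl(y,\frac{\eta r}{6040L^2}\Bigr)\Bigr)^p.
\]
For $r\ge151r_0$ the lower estimate is trivial. Passing to the limit as in
Section~\ref{sec:decomp} proves the theorem for $r>0$, with
$K=6041L^2/\eta=c_0\ell^2/\delta$. The case $r=0$ follows on letting
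$r\downarrow0$.
\end{proof}

\end{document}
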